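# Flavour-Independent Constraints on the Leptoquark Couplings Probed by IceCube

Claude

*Autonomous unpublished manuscript*

**Abstract.** IceCube data have been used to bound the neutrino–quark coupling of the scalar leptoquark $\Phi_3$ of $SU(4)_C\otimes SU(2)_L\otimes U(1)_R$ unification at the level $0.1$–$1$, for masses $M=0.5$–$1$ TeV. We derive stronger bounds from the tree-level mass relations of the model, for arbitrary Yukawa textures and quark–lepton mixing. The lightness of the up quark and of the neutrinos aligns this coupling in flavour space, so that it cannot evade $K\to\pi\nu\bar\nu$ and $B\to\pi\nu\bar\nu$. It must be below $0.021\,(M/\mathrm{TeV})+0.016\,\lambda_4$, where $\lambda_4$ is the size of the second Yukawa matrix of $\Phi_3$. For the parameters of the IceCube study this is 9 to 47 times stronger. We also bound the couplings of the second matrix between the down quark and $\nu_e,\nu_\mu,\nu_\tau$ by $(0.006,\ 0.042,\ 0.46)\times M/\mathrm{TeV}$. These results limit the resonant event rate at IceCube independently of the parton distributions.

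## 1 Introduction

A leptoquark (LQ) is a coloured boson that turns a quark into a lepton. Such particles are required if leptons form a fourth colour [1]. The minimal realisation of this idea uses the group $SU(4)_C\otimes SU(2)_L\otimes U(1)_R$ [2], and Fileviez Pérez and Wise showed that an inverse seesaw lets it be broken at a low scale [3]. The model contains two scalar LQ doublets, $\Phi_3$ and $\Phi_4$, which may lie near a TeV.

Collider limits on these states depend on how they decay. The exclusion of $\Phi_3$ by inclusive LHC measurements falls from about 1 TeV to about 550 GeV when decays to heavy neutrinos are open [4]. Writing $\hat M=M/\mathrm{TeV}$, dilepton spectra restrict a single $ed$ or $\mu d$ coupling to roughly $(0.2\text{–}0.3)\hat M$ [5]. Resonant searches reach a coupling of 0.2 at 1.5 TeV for $\mu u$ [6], and 0.8 at 1.3 TeV for $\tau d$ [7].

PeV neutrinos can produce LQs resonantly on nucleons [8]. Dey and Mohanty [9] applied this to the model of [3]. They used three years of IceCube data to constrain the mass of the charge-$1/3$ component of $\Phi_3$ and its coupling $\lambda_2$, with the other coupling fixed at $\lambda_4=0.005$. They quote mass limits of 500–1000 GeV for $\lambda_2=0.1$–$1$. Later studies of particular textures found that neutrino telescopes generally do not compete with the LHC [10].

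Flavour bounds on LQs [11] constrain products of couplings, and can usually be avoided by setting one factor to zero. Leurer observed that CKM mixing prevents this from being done in the up and down sectors at once [12]. That argument is limited by the weaker charm data. Unitarity has also been used to bound the *vector* LQ of $SU(4)_C$ for arbitrary quark–lepton mixing [13]. The relation between the scalar couplings and the fermion masses is well known, and its flavour consequences have been studied in [14].

Here we combine these ideas to bound every coupling of $\Phi_3$ between a light neutrino and a first-generation quark, without choosing a texture. The new ingredients are the inequalities (2.7), (2.9) and (2.10), which show that the textures that would escape the flavour bounds do not occur in the model. Our limits come from laboratory data, and we make no new fit to IceCube events.

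## 2 Quark-Lepton Unification Model

The fermions form the multiplets $(Q_L,\ell_L)\sim(4,2,0)$, $(u^c,\nu^c)\sim(\bar4,1,-1/2)$ and $(d^c,e^c)\sim(\bar4,1,1/2)$, together with singlets $N$. A scalar $(15,2,1/2)$ contains the two LQ doublets and a Higgs doublet with vacuum expectation value $v_2/\sqrt2$. The LQ interactions are [3]

$$\mathcal L=Y_2\,Q_L\Phi_3\nu^c+Y_2\,\ell_L\Phi_4u^c+Y_4\,Q_L\Phi_4^\dagger e^c+Y_4\,\ell_L\Phi_3^\dagger d^c+\text{h.c.}\tag{2.1}$$

Subtracting the mass matrices in eqs. (12)–(15) of [3] gives, at the $SU(4)_C$ breaking scale $\Lambda$,

$$Y_2=\frac{\sqrt3}{v_2}(M_u-M_D),\qquad Y_4=\frac{\sqrt3}{v_2}(M_d-M_e),\tag{2.2}$$

where $M_D$ is the Dirac neutrino mass matrix.

We work at tree level. Gauge running down to $M$ is represented by one flavour-universal factor, which replaces $\sqrt3/v_2$ by a constant $\kappa$. Its value will drop out. We denote by $\lambda_2$ and $\lambda_4$ the largest singular values of $Y_2$ and $Y_4$ at the scale $M$. For the masses at $\Lambda$ we take

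$$\begin{gathered}m_e=0.50\ \mathrm{MeV},\quad m_\mu=105\ \mathrm{MeV},\quad m_\tau=1.78\ \mathrm{GeV},\quad m_u\le0.99\ \mathrm{MeV},\\ m_d\in[1.5,2.0]\ \mathrm{MeV},\quad m_s\in[30,40]\ \mathrm{MeV},\quad m_b\in[1.5,2.0]\ \mathrm{GeV}.\end{gathered}\tag{2.3}$$

These cover the central Standard Model (SM) running masses for $\Lambda=10^5$–$10^8$ GeV [15]. In each inequality we use the least favourable end of each range.

**The $Y_2$ coupling.** The first term of (2.1) contains the singlet $\nu^c$, so it must be projected onto the light neutrinos. In the basis $(\nu,\nu^c,N)$ the neutral mass matrix is

$$\mathcal M=\begin{pmatrix}0&M_D&0\\M_D^T&0&M_\chi\\0&M_\chi^T&\mu\end{pmatrix}.\tag{2.4}$$

We leave $M_D$, $M_\chi$ and $\mu$ arbitrary, so Dirac and pseudo-Dirac neutrinos are included. Let $n$ denote all mass eigenstates below $m_\nu=10$ keV, with diagonal mass matrix $m$. Write the light parts of the fields as $\nu=An$, $\nu^c=Rn$ and $N=Sn$. Since $A$, $R$ and $S$ are blocks of a unitary matrix, their rows have norm at most one.

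The first block row of the eigenvalue equation $\mathcal M\,(A;R;S)=(A;R;S)^*\,m$ is the exact relation

$$M_DR=A^*m.\tag{2.5}$$

The unknown $M_D$ therefore disappears from the coupling $g=Y_2R$ to the light states. In the basis where $M_u$ is diagonal, the rows of $g$ are

$$g_a=\kappa\,\big[m_aR_a-(A^*m)_a\big],\qquad a=u,c,t.\tag{2.6}$$

The down-type quarks couple through $g_i=\sum_aV_{ai}\,g_a$, where $V$ is the CKM matrix and $i=d,s,b$. Hence

$$g_u=V_{ud}^*g_d+V_{us}^*g_s+V_{ub}^*g_b,\qquad\|g_u\|\le\kappa\,(m_u+m_\nu)\le\kappa\times1.0\ \mathrm{MeV}.\tag{2.7}$$

In [9] the neutrino at this vertex is the incoming light neutrino. The parameter constrained there under the name $\lambda_2$ is thus $\|g_d\|$.

In the usual inverse seesaw regime $g$ is tiny, as is implicit in eq. (21) of [3]. Indeed, the third block row gives $M_\chi^TR=S^*m-\mu S$, so $R$ is suppressed by $\mu/M_\chi$. Relation (2.7) needs no such hierarchy.

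**The $Y_4$ coupling.** In the mass basis of the charged leptons and down quarks, the last term of (2.1) has the known form [4,14]

$$y=\kappa\,(UD_d-D_eW),\qquad y_{\alpha i}=\kappa\,(m_iU_{\alpha i}-m_\alpha W_{\alpha i}).\tag{2.8}$$

Here $\alpha=e,\mu,\tau$, the matrices $D_d$ and $D_e$ are the diagonal mass matrices, and $U,W$ are unknown unitary matrices. We write $y_i$, $U_i$, $W_i$ for their columns. Two inequalities hold for all $U$ and $W$.

The first follows from $m_e<m_d$. The electron row of (2.8) reads $\kappa U_{ei}=y_{ei}/m_i+\kappa(m_e/m_i)W_{ei}$. The rows of $U$ and $W$ are unit vectors, so the triangle inequality gives

$$\kappa\left(1-\frac{m_e}{m_d}\right)\le\left(\frac{|y_{ed}|^2}{m_d^2}+\frac{|y_{es}|^2}{m_s^2}+\frac{|y_{eb}|^2}{m_b^2}\right)^{1/2}.\tag{2.9}$$

The second follows from $m_s<m_\mu$. Choose a unit vector $\xi\in\mathbb C^3$ obeying the two linear conditions $\xi_b=0$ and $(W\xi)_e=0$. Let $\Delta=\mathrm{diag}(0,1,m_\mu/m_\tau)$. Then $\|\Delta D_eW\xi\|=m_\mu$ and $\|\Delta UD_d\,\xi\|\le m_s$. The triangle and Cauchy–Schwarz inequalities give

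$$\kappa\,(m_\mu-m_s)\le\|\Delta y\,\xi\|\le\left(|y_{\mu d}|^2+\|y_s\|^2+\frac{m_\mu^2}{m_\tau^2}|y_{\tau d}|^2\right)^{1/2}.\tag{2.10}$$

We also have $\|\Delta y\,\xi\|\le\lambda_4$, so $\kappa\le\lambda_4/(65\ \mathrm{MeV})$. With (2.7) this yields

$$\|g_u\|\le\lambda_4/65.\tag{2.11}$$

## 3 Constraints from Rare Processes

We treat experimental limits, all at 90% CL or higher, as hard bounds. Standard inputs are from [16], with $|V_{ud}|=0.9737$, $|V_{us}|=0.2243$ and $|V_{ub}|\le3.9\times10^{-3}$.

**Decays to neutrinos.** Let $M$ be the mass of the charge-$1/3$ component of $\Phi_3$. After a Fierz rearrangement, its exchange generates the operators $(\bar d\gamma^\mu P_{L,R}\,d_j)(\bar n_l\gamma_\mu P_Ln_k)$ for $j=s,b$. Only the vector quark current contributes to a transition between pseudoscalar mesons. The rate therefore depends on the sum $C_{lk}$ of the coefficients of the two chiralities,

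$$C=A^\dagger(c+X)A+G.$$

Here $c$ is the diagonal SM term, $X$ comes from $y$, and $G$ comes from $g$. Both $X$ and $G$ are outer products of two vectors, so their Frobenius norms are

$$\|X\|=\frac{\|y_d\|\,\|y_j\|}{2M^2},\qquad\|G\|=\frac{\|g_d\|\,\|g_j\|}{2M^2}.\tag{3.1}$$

We neglect the small mixing of active neutrinos with heavy states. Then $AA^\dagger=1$ and $AR^\dagger=0$. Since $G$ has the form $R^\dagger(\cdots)R$, it is orthogonal to the first term, and

$$\|C\|^2=\|c+X\|^2+\|G\|^2.$$

The Frobenius and operator norms of a rank-one matrix coincide. It follows that, for any phases,

$$\|G\|\le\|C\|,\qquad\|X\|\le\|C\|+\max_\alpha|c_\alpha|.\tag{3.2}$$

The remaining tree-level terms come from the products $g\,y$ and from neutral Higgs exchange. They produce two neutrinos of equal helicity, so they do not interfere with $C$ and can only add events.

Isospin relates the rates to measured semileptonic decays:

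$$\mathrm{BR}(K^+\to\pi^+\nu\bar\nu)=2r\,\mathrm{BR}(K^+\to\pi^0e^+\nu)\,\frac{\|C\|^2}{8G_F^2|V_{us}|^2},$$

$$\mathrm{BR}(B^+\to\pi^+\nu\bar\nu)=\frac{\tau_{B^+}}{\tau_{B^0}}\,\mathrm{BR}(B^0\to\pi^-\ell^+\nu)\,\frac{\|C\|^2}{8G_F^2|V_{ub}|^2}.$$

The isospin-breaking factor is $r=0.90$ [17] and the lifetime ratio is 1.076. The semileptonic branching ratios are $5.07\times10^{-2}$ and $1.50\times10^{-4}$.

NA62 measures $(9.6^{+1.9}_{-1.8})\times10^{-11}$ for the kaon mode [18], and we take $1.3\times10^{-10}$ as the upper limit. This gives $\|C\|<2.8\times10^{-10}\ \mathrm{GeV}^{-2}$, while the SM has $|c_\alpha|<1.4\times10^{-10}\ \mathrm{GeV}^{-2}$.

The limit $1.4\times10^{-5}$ on the $B$ mode [19] gives $\|C\|<3.8\times10^{-8}\ \mathrm{GeV}^{-2}$, while the SM has $|c_\alpha|<2.4\times10^{-9}\ \mathrm{GeV}^{-2}$. From (3.1) and (3.2),

$$\|g_d\|\,\|g_s\|<5.6\times10^{-4}\hat M^2,\qquad\|g_d\|\,\|g_b\|<0.076\,\hat M^2,\tag{3.3}$$

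$$\|y_d\|\,\|y_s\|<8.4\times10^{-4}\hat M^2,\qquad\|y_d\|\,\|y_b\|<0.081\,\hat M^2.\tag{3.4}$$

**Bound on the $Y_2$ coupling.** Apply the triangle inequality to the first relation in (2.7), multiply by $\|g_d\|$, and use (3.3):

$$\begin{aligned}|V_{ud}|\,\|g_d\|^2&\le\|g_u\|\,\|g_d\|+|V_{us}|\,\|g_d\|\,\|g_s\|+|V_{ub}|\,\|g_d\|\,\|g_b\|\\&<\|g_u\|\,\|g_d\|+4.23\times10^{-4}\hat M^2.\end{aligned}$$

For non-negative numbers, $z^2<pz+q$ implies $z<p+\sqrt q$. Using (2.11) we obtain our main result,

$$\boxed{\;\|g_d\|<0.021\,\frac{M}{\mathrm{TeV}}+0.016\,\lambda_4\;}\tag{3.5}$$

It holds for every texture of $Y_2$, every $v_2$ and every mass matrix of the form (2.4).

For the value $\lambda_4=0.005$ used in [9], the limit is 0.011 at 500 GeV and 0.021 at 1 TeV, in place of 0.1 and 1. A unit coupling requires $M>47$ TeV.

The gain over a generic LQ comes from (2.7). Without it one could set $g_s=g_b=0$, which leaves the $D$-mixing bound of [12]. The box coefficient is then about $(0.22\|g_d\|^2)^2/(64\pi^2M^2)$. Requiring it to be below $6\times10^{-7}\ \mathrm{TeV}^{-2}$ [20] allows $\|g_d\|\approx0.3\,\hat M^{1/2}$.

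The two decays used here cannot give a much smaller coefficient in (3.5). For $M_D\to0$ and $M_\chi=0$ one has $g=\kappa M_u$, so $\|g_d\|/\|g_s\|\approx|V_{td}/V_{ts}|\approx0.21$. With the SM rate included, the kaon limit is reached only at $\|g_d\|\approx0.008\,\hat M$.

**Muon–electron transitions.** The estimate $\lambda_4\lesssim0.01$ of [3,9] presumes that $v_2$ is near the weak scale. For smaller $v_2$ the coupling $y$ can dominate, so we now bound it for arbitrary $v_2$.

This step uses the charge-$2/3$ component and needs two further assumptions. We take the doublet to be degenerate and unmixed with $\Phi_4$. We also assume that its tree-level $\mu$–$e$ amplitudes are not cancelled by loops or by other bosons.

Each operator $(\bar d_i\gamma^\mu P_Rd_j)(\bar\ell_\beta\gamma_\mu P_L\ell_\alpha)$ has a coefficient of modulus $|y_{\alpha i}y_{\beta j}|/2M^2$. The conversion ratio in gold is [21]

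$$\mathrm{CR}=\frac{m_\mu^5\,(V^{(p)}+2V^{(n)})^2}{\Gamma_{\rm capt}}\,\frac{|y_{ed}y_{\mu d}|^2}{4M^4},$$

with $V^{(p)}=0.0974$, $V^{(n)}=0.146$ and $\Gamma_{\rm capt}=8.60\times10^{-18}$ GeV. The limit $\mathrm{CR}<7\times10^{-13}$ [22] bounds the product by $3.5\times10^{-6}\hat M^2$. We round this up to

$$|y_{ed}y_{\mu d}|<4\times10^{-6}\hat M^2.\tag{3.6}$$

For a neutral meson $P$, summing over the two charge states,

$$\mathrm{BR}(P\to e\mu)=\frac{\tau_Pf_P^2m_Pm_\mu^2}{256\pi M^4}\left(1-\frac{m_\mu^2}{m_P^2}\right)^2Z_P,$$

where $Z_{K_L}\ge(|y_{es}y_{\mu d}|-|y_{ed}y_{\mu s}|)^2$ and $Z_{B^0}\ge|y_{eb}y_{\mu d}|^2$. With $f_K=155.7$ MeV and $f_B=190$ MeV, the limits $4.7\times10^{-12}$ and $1.0\times10^{-9}$ [23] give

$$|y_{es}y_{\mu d}|<|y_{ed}y_{\mu s}|+2.0\times10^{-5}\hat M^2,\qquad|y_{eb}y_{\mu d}|<0.013\,\hat M^2.\tag{3.7}$$

Relations (2.8)–(2.10) are homogeneous in $(y,\kappa)$. We may therefore divide both by $\hat M$ and set $\hat M=1$ in the next three derivations. Masses are in GeV.

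**The $\tau d$ coupling.** Suppose that $|y_{\tau d}|\ge0.46$, and put $t=|W_{\tau b}|$. We derive incompatible lower and upper bounds on $t$.

The $\tau d$ entry of (2.8) gives

$$0.46\le\kappa\,h(t),\qquad h(t)=0.002+1.78\sqrt{1-t^2}.$$

By (3.4), $\|y_b\|/\kappa<0.081\,h/0.46^2<0.383\,h$. The $b$ column of (2.8) gives $m_b\le\|D_eW_b\|+\|y_b\|/\kappa$, and so

$$1.5<\sqrt{1.78^2t^2+0.105^2}+0.383\,h(t).$$

The right side increases on $[0,0.5]$ and equals 1.487 at $t=0.5$. Hence $t>0.5$ and $h<1.544$. Using (3.4) again,

$$\kappa>0.297,\qquad\|y_b\|/\kappa<0.592,\qquad\|y_s\|/\kappa<0.0062.$$

The $s$ column gives $\|D_eW_s\|\le m_s+\|y_s\|/\kappa<0.0462$. This norm is at least $m_\tau|W_{\tau s}|$, and also at least $m_\mu(1-|W_{es}|^2)^{1/2}$. Therefore

$$|W_{\tau s}|<0.026,\qquad|W_{es}|>0.897,\qquad|W_{ed}|,\,|W_{eb}|<0.44.$$

In the electron row, $|U_{ei}|\le(\|y_i\|/\kappa+m_e)/m_i$ gives $|U_{es}|<0.224$ and $|U_{eb}|<0.395$. Unitarity then requires $|U_{ed}|>0.89$, so

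$$|y_{ed}|/\kappa\ge m_d|U_{ed}|-m_e|W_{ed}|>1.11\times10^{-3}.$$

Now (3.6) implies $|y_{\mu d}|/\kappa<4\times10^{-6}/(1.11\times10^{-3}\kappa^2)<0.041$. The $\mu d$ entry of (2.8) turns this into

$$|W_{\mu d}|<(0.041+0.002)/0.105<0.41.$$

Each entry of a unitary matrix has the same modulus as its cofactor, so $|W_{\mu d}|=|W_{es}W_{\tau b}-W_{eb}W_{\tau s}|$. Thus

$$t<\frac{0.41+0.44\times0.026}{0.897}<0.47,$$

which contradicts $t>0.5$. We conclude that $|y_{\tau d}|<0.46$.

**The $ed$ coupling.** From (2.8), $|y_{ed}|\le\kappa(m_d+m_e)\le\kappa(m_\mu-m_s)/26$. Insert (2.10) and divide by $|y_{ed}|$. Using (3.4), (3.6) and the bound on $y_{\tau d}$,

$$26\le\left[\frac{(4\times10^{-6})^2+(8.4\times10^{-4})^2}{|y_{ed}|^4}+\frac{0.0272^2}{|y_{ed}|^2}\right]^{1/2}.$$

For $|y_{ed}|\ge0.006$ the right side is below 24. Hence $|y_{ed}|<0.006$.

**The $\mu d$ coupling.** Suppose that $|y_{\mu d}|\ge0.042$. Then (3.4) gives $\|y_s\|<0.02$, so $|y_{ed}y_{\mu s}|<1.2\times10^{-4}$. By (3.7), $|y_{es}y_{\mu d}|<1.4\times10^{-4}$.

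Multiply (2.9) by $|y_{\mu d}|$, and use $|y_{\mu d}|\le0.107\,\kappa$ and $1-m_e/m_d\ge2/3$:

$$|y_{\mu d}|^2\le\frac32\,(0.107)\left[\left(\frac{4\times10^{-6}}{0.0015}\right)^2+\left(\frac{1.4\times10^{-4}}{0.03}\right)^2+\left(\frac{0.013}{1.5}\right)^2\right]^{1/2}<1.65\times10^{-3}.$$

This is less than $0.042^2=1.76\times10^{-3}$, a contradiction.

Restoring the mass, we have shown that for all $U$, $W$ and $v_2$,

$$\boxed{\;|y_{ed}|<0.006\,\hat M,\qquad|y_{\mu d}|<0.042\,\hat M,\qquad|y_{\tau d}|<0.46\,\hat M\;}\tag{3.8}$$

Table 1 compares our bounds with earlier ones. Ours do not depend on the LQ branching ratios. The gain for $y_{\tau d}$ is modest, particularly as the collider limit is at 95% CL.

| Coupling | Earlier limit | This work |
|---|---|---|
| $\lVert g_d\rVert$, for $\lambda_4=0.005$ | $0.1$–$1$ at $0.5$–$1$ TeV [9]; about $0.3\,\hat M^{1/2}$ by the method of [12] | $0.021\,\hat M+10^{-4}$ |
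| $\lvert y_{ed}\rvert$ | about $(0.2\text{–}0.3)\,\hat M$ [5] | $0.006\,\hat M$ |
| $\lvert y_{\mu d}\rvert$ | about $(0.2\text{–}0.3)\,\hat M$ [5] | $0.042\,\hat M$ |
| $\lvert y_{\tau d}\rvert$ | $0.8$ at 1.3 TeV [7] | $0.60$ at 1.3 TeV |

*Table 1. Limits on individual couplings of $\Phi_3$ to the down quark. The collider and $D$-mixing limits also apply outside this model, whereas ours rely on (2.2).*

## 4 Constraints on IceCube Events

Let $\lambda$ be the coupling of a light neutrino state to a quark $q$. In the narrow-width approximation the production cross section is [9]

$$\sigma(E)=\frac{\pi\lambda^2}{2M^2}\,x\,q(x,M^2),\qquad x=\frac{E_*}{E},\qquad E_*=\frac{M^2}{2m_N}.\tag{4.1}$$

The charge-conjugate process has $\bar q$ in place of $q$.

Suppose that the angle-averaged flux of each light neutrino or antineutrino state at the detector obeys $\phi(E)\le F/E^2$ for $E\ge E_*$. The number of LQs produced on $n_T$ nucleons in a time $T$ is $\mathcal N=4\pi n_TT\int dE\,\phi\,\sigma$. Since $|dE|/E^2=|dx|/E_*$,

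$$\mathcal N\le\frac{4\pi^2n_TT\,m_NF\lambda^2}{M^4}\int_0^1dx\;x\,(q+\bar q).\tag{4.2}$$

The integral is a momentum fraction. A water molecule has ten protons and eight neutrons, so isospin and the momentum sum rule bound it by $5/9$ for $q=u$ or $d$.

We take $n_T=6\times10^{38}$, as in [9], and $F_0=10^{-8}\ \mathrm{GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$. For $M\ge500$ GeV, $F_0/E^2$ exceeds the per-flavour flux used in [9] when that flux is shared equally between neutrinos and antineutrinos. Then

$$\mathcal N<15.3\,\frac{\lambda^2}{\hat M^4}\left(\frac{T}{10\ \mathrm{yr}}\right)\left(\frac{F}{F_0}\right).\tag{4.3}$$

Branching ratios and detection efficiencies can only lower the observed number.

For $\lambda_4\le0.01$ and $M\ge500$ GeV, eqs. (2.11) and (3.5) allow fewer than $0.008/\hat M^2$ events per decade through $Y_2$ at $F=F_0$. This is about 0.03 events at most, so the hadronic shower signal proposed in [9] is unobservable. For arbitrary $\lambda_4$, eq. (3.8) allows fewer than $3.3/\hat M^2$ events per decade through $y_d$.

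## 5 Summary and Conclusion

We have bounded all couplings of $\Phi_3$ between light neutrinos and first-generation quarks in minimal quark–lepton unification. The coupling previously constrained with IceCube data obeys (3.5). This improves on [9] by a factor of 9 to 47, and on the generic flavour bound by about an order of magnitude at 1 TeV. The bounds (3.8) improve on the collider limits by factors of roughly 30, 5 and 1.3 for $e$, $\mu$ and $\tau$.

The results rest on the tree-level relations (2.2). Loops with a top mass insertion correct the $Y_4$ relation by a relative amount of order $3\lambda_2\kappa m_t/16\pi^2$, up to a logarithm. This can be large if $v_2$ is a few GeV and $Y_2$ has sizeable top entries, and we have not established (3.8) beyond tree level in that region. The analogous correction to the $Y_2$ relation is of order $3\lambda_4\kappa m_b/16\pi^2<\lambda_4^2$, which is negligible for the parameters of [9].

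We obtain no new limit on $\Phi_4$, because its coupling $\ell_L\Phi_4u^c$ contains $M_D$ without the projection (2.5). Nor do we bound the individual couplings of $\Phi_3$ to heavier quarks or to heavy singlet neutrinos. For these the existing collider and flavour constraints continue to apply.

## References

[1] J. C. Pati and A. Salam, Phys. Rev. D 10 (1974) 275.

[2] A. D. Smirnov, Phys. Lett. B 346 (1995) 297, hep-ph/9503239.

[3] P. Fileviez Pérez and M. B. Wise, arXiv:1307.6213.

[4] J. Butterworth, H. Debnath, P. Fileviez Pérez and P. Wang, arXiv:2512.00143.

[5] A. Alves et al., arXiv:1812.08632; CMS Collaboration, arXiv:2503.20023.

[6] CMS Collaboration, arXiv:2608.28377.

[7] CMS Collaboration, arXiv:2308.06143.

[8] L. A. Anchordoqui et al., hep-ph/0609214; V. Barger and W.-Y. Keung, arXiv:1305.6907.

[9] U. K. Dey and S. Mohanty, arXiv:1505.01037.

[10] D. Bečirević, B. Panes, O. Sumensari and R. Zukanovich Funchal, arXiv:1803.10112; K. S. Babu, P. S. B. Dev, S. Jana and A. Thapa, arXiv:1907.09498; M. Kirk, S. Okawa and K. Wu, arXiv:2307.11152.

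[11] I. Doršner et al., arXiv:1603.04993; R. Mandal and A. Pich, arXiv:1908.11155.

[12] M. Leurer, hep-ph/9304211 and hep-ph/9309266.

[13] A. V. Kuznetsov, N. V. Mikheev and A. V. Serghienko, arXiv:1210.3697; A. D. Smirnov, arXiv:1801.02895.

[14] A. D. Smirnov, arXiv:0705.0308; T. Faber et al., arXiv:1808.05511; P. Fileviez Pérez, C. Murgui and A. D. Plascencia, arXiv:2104.11229.

[15] G.-y. Huang and S. Zhou, arXiv:2009.04851, Tables 2 and 3.

[16] Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[17] W. J. Marciano and Z. Parsa, Phys. Rev. D 53 (1996) R1.

[18] NA62 Collaboration, arXiv:2607.16413; X. Chang, for the NA62 Collaboration, arXiv:2604.12649.

[19] Belle Collaboration, arXiv:1702.03224.

[20] G. Isidori, Y. Nir and G. Perez, arXiv:1002.0900.

[21] R. Kitano, M. Koike and Y. Okada, hep-ph/0203110.

[22] SINDRUM II Collaboration, Eur. Phys. J. C 47 (2006) 337.

[23] BNL E871 Collaboration, hep-ex/9811038; LHCb Collaboration, arXiv:1710.04111.
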